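\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}_p}

\title{Products of Differences in Prime Fields via a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Petridis's theorem that $(A\pm A)(A\pm A)$ covers more than half of $\F$ once $|A|>Cp^{5/8}$, and of the asymptotic formula behind it. No incidence theorem is used. The proof counts the roots of one determinant, a polynomial in a single variable.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $A$ is a non-empty subset of $\F$, and implied constants are absolute. How large must $A$ be before
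\[
(A-A)(A-A)=\{(a_1-a_2)(a_3-a_4): a_1,\dots,a_4\in A\}
\]
occupies a positive proportion of $\F$? Each of the following sizes is known to suffice, up to a constant factor.
\begin{enumerate}
\item[(1)] $p^{3/4}$, which even gives the whole field (Hart, Iosevich, and Solymosi \cite{HIS}).
\item[(2)] $p^{2/3}$ (Bennett, Hart, Iosevich, Pakianathan, and Rudnev \cite{BHIPR}).
\item[(3)] $p^{5/8}$ (Petridis \cite{Pet}).
\item[(4)] $p^{3/5}$ (from the count of collinear triples by Murphy, Petridis, Roche-Newton, Rudnev, and Shkredov \cite{MPRRS}).
\item[(5)] $(p\log p)^{1/2}$ (Miao and Xie \cite{MX}).
\end{enumerate}

Result (3) comes from an asymptotic formula with error $O(p^{2/3}|A|^{16/3})$, stated in \cite{Pet} for $|A|=\Omega(p^{3/7})$. We reprove it for sets of every size, with a smaller error and explicit constants.

\begin{theorem}\label{main}
Let $A\subseteq\F$, and let each of $B,C,D$ have the form $\mu+\lambda A$ with $\mu,\lambda\in\F$ and $\lambda\neq0$. Let $N$ count the solutions of
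\[
(a-b)(c-d)=(a'-b')(c'-d'),\qquad a,a'\in A,\ b,b'\in B,\ c,c'\in C,\ d,d'\in D.
\]
Then
\[
0\le N-\frac{|A|^8}{p}\le 14\,p^{1/2}|A|^{11/2}\le 14\,p^{2/3}|A|^{16/3}.
\]
If $|A|\ge3p^{3/5}$, and in particular if $|A|\ge 3p^{5/8}$, then $N<2|A|^8/p$ and
\[
|(A-B)(C-D)|>\frac p2 .
\]
\end{theorem}

The sets $(A\pm A)(A\pm A)$ arise by taking $C=A$ and $B,D\in\{A,-A\}$.

The contribution of this note is the proof, since errors of this size already follow from \cite{MPRRS}. The earlier routes to (3)--(5) all pass through an incidence theorem.
\begin{enumerate}
\item[(i)] Result (3) uses Rudnev's point-plane bound \cite{Rud}, by way of \cite{AYMRS}.
\item[(ii)] Result (4) uses the point-line bound of Stevens and de Zeeuw \cite{SdZ}.
\item[(iii)] Result (5) uses the Szemer\'edi--Trotter theorem over $\F$, proved independently by Lewko \cite{Lew} and by Miao and Xie \cite{MX}. Yu \cite{Yu} explains and compares the two proofs.
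\end{enumerate}
Route (iii) is the most elementary of these. Both of its proofs find a polynomial in three variables by counting parameters and reduce it to a squarefree one. They then apply a form of B\'ezout's theorem to the polynomial and a derivative, and make a separate count for degenerate factors. We need none of these steps, and no dyadic decomposition. In their place we prove the following inequality directly, using the invertibility of Vandermonde matrices and the fact that a non-zero polynomial in one variable has no more roots than its degree.

For $\xi,s\in\F$ write
\[
r_\xi(s)=|\{(a,b)\in A\times A: a+\xi b=s\}|,
\]
and let $x_+=\max\{x,0\}$.

\begin{theorem}\label{key}
Let $A\subseteq\F$ and let $K\ge 2|A|^2/p$ be an integer. Then
\[
\sum_{\xi\in\F}\sum_{s\in\F}\bigl(r_\xi(s)-K\bigr)_+^2\le\frac{4|A|^4}{K}.
\]
\end{theorem}

Apart from the constant, this also follows from \cite{Lew} or \cite{MX}, and those papers are the closest earlier work. Both treat the slope as an indeterminate, and Lewko obtains vanishing to order $(r-K)_+$ from a degree count like ours. Miao and Xie count parallel lines through the order of vanishing, in the slope, of a Sylvester determinant built from their auxiliary polynomial. Our determinant is instead written down directly from the points of $A\times A$, in the manner of Bombieri and Pila \cite{BP} and Laurent \cite{Lau}. We show that it is non-zero by the classical Wronskian argument for linear forms in exponentials, familiar from the Siegel--Shidlovskii method \cite{Shi}. That step exploits the product structure, and we make no claim about general point sets. The passage to additive energies in Sections~\ref{energies} and~\ref{reduction} follows \cite{Pet}, which builds on Bourgain, Katz, and Tao \cite{BKT}.

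Everything we use is proved below. Section~\ref{sketch} gives an overview, and Section~\ref{det} contains the new argument. From now on $n=|A|$ and $0^0=1$.

\section{Additive energies of dilates}\label{energies}

\begin{definition}
For $\xi\in\F$, the \emph{additive energy} of $A$ and $\xi A$ and its \emph{excess} are
\[
E(\xi)=\sum_{s\in\F}r_\xi(s)^2,\qquad V(\xi)=E(\xi)-\frac{n^4}{p}.
\]
\end{definition}

\begin{lemma}\label{basic}
We have $0\le V(\xi)\le n^3$ for every $\xi\in\F$, and $\sum_{\xi\in\F}V(\xi)\le pn^2$.
\end{lemma}

\begin{proof}
Note that $\sum_s r_\xi(s)=n^2$, and that $r_\xi(s)\le n$ because $b$ determines $a$. Hence $E(\xi)\le n^3$, and $E(\xi)\ge n^4/p$ by Cauchy--Schwarz. Two distinct pairs $(a,b)$ give the same value of $a+\xi b$ for at most one $\xi$, so $\sum_\xi E(\xi)\le n^4+pn^2$.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{main}}\label{sketch}

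By Cauchy--Schwarz, the error in Theorem~\ref{main} is at most $6n^6+\sum_\xi V(\xi)^2$. Lemma~\ref{basic} alone bounds this sum by $pn^5$, which gives the exponent $2/3$. To do better one must show that large values of $r_\xi(s)$ are rare, and this is the role of Theorem~\ref{key}.

To prove Theorem~\ref{key} we evaluate the polynomials
\[
x^i(x+zy)^j,\qquad i<K,\quad j<L\approx 2n^2/K,
\]
at the points of $A\times A$. A maximal minor of the resulting matrix is a polynomial in $z$ of degree at most $n^2L$. On the line $x+\xi y=s$ the form $x+zy$ is constant modulo $z-\xi$, so the rows belonging to that line are nearly dependent. If there are $r$ of them, they force a root at $z=\xi$ of order at least $(r-K)_+^2/2$. Counting roots gives the theorem, provided that some maximal minor is non-zero. We check this at $z=0$, with the same row operations.

\section{A determinant that counts popular sums}\label{det}

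We now prove Theorem~\ref{key}. Since $r_\xi(s)\le n$, we may assume that $K\le n$. Put
\[
L=\lfloor 2n^2/K\rfloor,\qquad\text{so that}\qquad L\le p\quad\text{and}\quad L-n+1>n^2/K.
\]
The coordinates of our row vectors are indexed by the pairs $(i,j)$ with $0\le i<K$ and $0\le j<L$. For $a\in A$ and $k\ge0$ let
\[
u_{a,k}=\left(\binom jk a^{i+j-k}\right)_{i,j},
\]
where the entries with $j<k$ are zero.

\begin{lemma}\label{indep}
The $n^2$ vectors $u_{a,k}$ with $a\in A$ and $0\le k<n$ are linearly independent over $\F$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_{a,k}u_{a,k}=0$ is a non-trivial relation. As $n,L\le p$, we can define polynomials
\[
P_a(t)=\sum_{k<n}c_{a,k}\frac{t^k}{k!},\qquad \exp(t)=\sum_{j<L}\frac{t^j}{j!},\qquad R_i(t)=\sum_{a\in A}a^iP_a(t)\exp(at)
\]
in $\F[t]$. For $i<K$ and $j<L$, the coefficient of $t^j/j!$ in $R_i$ is the $(i,j)$ coordinate of $\sum c_{a,k}u_{a,k}$. Thus $t^L$ divides $R_i$ for every $i<K$.

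Let $S=\{a\in A:P_a\neq0\}$ and $m=|S|$, so that $1\le m\le n$. With $\partial=d/dt$, form the $m\times m$ matrices
\[
W=\bigl((\partial+a)^hP_a\bigr)_{0\le h<m,\ a\in S},\qquad T=\bigl(a^i\exp(at)\bigr)_{a\in S,\ 0\le i<m}.
\]
The polynomial $(\partial+a)^hP_a$ equals $a^hP_a$ plus terms of degree less than $\deg P_a$. So the top coefficient of $\det W$ is a Vandermonde determinant times the product of the leading coefficients of the $P_a$. Therefore
\begin{equation}\label{W}
\det W\neq0\qquad\text{and}\qquad\deg\det W=\sum_{a\in S}\deg P_a<mn .
\end{equation}

Since $\partial\exp(at)\equiv a\exp(at)\pmod{t^{L-1}}$, the product rule and induction on $h$ give
\[
(WT)_{h,i}\equiv\partial^hR_i\pmod{t^{L-h}}.
\]
Hence the first $\min\{K,m\}$ columns of $WT$ are divisible by $t^{L-n+1}$. At $t=0$ the matrix $T$ is an invertible Vandermonde matrix, so $\det W$ vanishes at $0$ to order at least
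\[
\min\{K,m\}\,(L-n+1)>\frac{Km}{n}\cdot\frac{n^2}{K}=mn ,
\]
where we used $K,m\le n$. This contradicts \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $M$ be the matrix over $\F[z]$ that has, for each $(a,b)\in A\times A$, the row
\[
\bigl(a^i(a+zb)^j\bigr)_{i,j}.
\]

Fix $\xi\in\F$ and sort the rows into groups according to the value $s=a+\xi b$. Define row vectors $v_{s,h}$ over $\F[z]$ by expanding in powers of an indeterminate $y$:
\begin{equation}\label{expand}
\Bigl((s-\xi y)^i\bigl(s+(z-\xi)y\bigr)^j\Bigr)_{i,j}=\sum_{h\ge0}y^h\,v_{s,h}.
\end{equation}
The rows in group $s$ are the values of \eqref{expand} at $r=r_\xi(s)$ distinct points $y=b$. Multiply the group on the left by the inverse of the $r\times r$ Vandermonde matrix $(b^h)_{b,\ 0\le h<r}$. Its rows become
\begin{equation}\label{rows}
w_{s,k}=v_{s,k}+\bigl(\text{an $\F$-linear combination of the $v_{s,h}$ with $h\ge r$}\bigr),\qquad 0\le k<r.
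\end{equation}
Doing this in every group multiplies each $n^2\times n^2$ minor of $M$ by a non-zero constant. We draw two conclusions from \eqref{rows}.

First take $\xi=0$. There is one group of size $n$ for each $a\in A$, and $v_{a,h}=z^hu_{a,h}$. So $z^{-k}w_{a,k}$ is a vector of polynomials whose value at $z=0$ is $u_{a,k}$. These values are independent by Lemma~\ref{indep}. Hence $M$ has an $n^2\times n^2$ minor $\Delta(z)$ that is not the zero polynomial. The entries of $M$ have degree less than $L$, so
\[
\deg\Delta\le n^2L\le 2n^4/K.
\]

Now take any $\xi\in\F$. In \eqref{expand} the first factor supplies at most $K-1$ powers of $y$, and every power supplied by the second comes with a factor $z-\xi$. Thus $v_{s,h}$ is divisible by $(z-\xi)^{(h-K+1)_+}$. By \eqref{rows}, $w_{s,k}$ is divisible by $(z-\xi)^{(k-K+1)_+}$. It follows that $\Delta$ vanishes at $\xi$ to order at least
\[
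\sum_s\ \sum_{0\le k<r_\xi(s)}(k-K+1)_+\ \ge\ \frac12\sum_s\bigl(r_\xi(s)-K\bigr)_+^2 .
\]
The sum of these orders over $\xi\in\F$ is at most $\deg\Delta\le 2n^4/K$.
\end{proof}

\section{From products of differences to additive energies}\label{reduction}

\begin{lemma}\label{red}
In the setting of Theorem~\ref{main},
\[
N\le\frac{n^8}{p}+6n^6+\sum_{\xi\in\F}V(\xi)^2 .
\]
\end{lemma}

\begin{proof}
At most $(2n^3)^2$ solutions have both sides equal to zero. For any other solution, $\xi=-(a-b)/(a'-b')$ satisfies
\[
a+\xi a'=b+\xi b'\qquad\text{and}\qquad c'+\xi c=d'+\xi d .
\]
Replacing $A$ by $\mu+\lambda A$ only permutes the values of $r_\xi$. So for fixed $\xi$, Cauchy--Schwarz shows that each of these two equations has at most $E(\xi)$ solutions. Therefore
\[
N\le4n^6+\sum_\xi\Bigl(\frac{n^4}{p}+V(\xi)\Bigr)^2
=4n^6+\frac{n^8}{p}+\frac{2n^4}{p}\sum_\xi V(\xi)+\sum_\xi V(\xi)^2 ,
\]
and Lemma~\ref{basic} bounds the third term by $2n^6$.
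\end{proof}

\section{Completing the proof of Theorem~\ref{main}}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying Cauchy--Schwarz to the map $(a,b,c,d)\mapsto(a-b)(c-d)$ gives
\begin{equation}\label{CS}
N\ge\frac{n^8}{|(A-B)(C-D)|}\ge\frac{n^8}{p}.
\end{equation}

We turn to the upper bound. In any solution, either $a=b$ or $d$ is determined by the other seven variables, so $N\le2n^7$. This is at most $2p^{1/2}n^{11/2}$ when $n^3\le p$, so we may assume that $n^3>p$.

Let $K\ge2n^2/p$ be an integer. Every $r\ge0$ satisfies $r^2\le2Kr+(r-K)_+^2$. Taking $r=r_\xi(s)$ and summing over $s$, we get
\begin{equation}\label{split}
V(\xi)\le E(\xi)\le2Kn^2+\sum_s\bigl(r_\xi(s)-K\bigr)_+^2 .
\end{equation}
Multiply by $V(\xi)$ and sum over $\xi$. By Lemma~\ref{basic} and Theorem~\ref{key},
\[
\sum_\xi V(\xi)^2\le2Kn^2\cdot pn^2+n^3\cdot\frac{4n^4}{K}.
\]
Choose $K=\lceil2n^{3/2}p^{-1/2}\rceil$. It is admissible because $n\le p$, and it is at most $3n^{3/2}p^{-1/2}$ because $n^3>p$. The right side is then at most $8p^{1/2}n^{11/2}$. Using Lemma~\ref{red} and $n\le p$ once more,
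\[
N-\frac{n^8}{p}\le 6n^6+8p^{1/2}n^{11/2}\le14p^{1/2}n^{11/2}\le14p^{2/3}n^{16/3}.
\]

Finally, if $n\ge3p^{3/5}$ then $14p^{1/2}n^{11/2}<n^8/p$, since $3^{5/2}>14$. Hence $N<2n^8/p$, and \eqref{CS} gives $|(A-B)(C-D)|>p/2$.
\end{proof}

\begin{remark}
Using all values of $K$ at once also recovers the threshold $(p\log p)^{1/2}$ of Miao and Xie. Put $U(\xi)=V(\xi)/(2n^2)$ and $K_0=\lceil2n^2/p\rceil$. By Lemma~\ref{basic}, the sum $\sum_\xi(U(\xi)-K)_+$ is at most $p/2$ for every integer $K\ge0$, and it is zero for $K\ge n$. By \eqref{split} and Theorem~\ref{key}, it is at most $2n^2/K$ for $K\ge K_0$. Since $u^2=2\int_0^\infty(u-x)_+\,dx\le2\sum_{K\ge0}(u-K)_+$ for $u\ge0$, we obtain
\[
\sum_\xi U(\xi)^2\le pK_0+4n^2\sum_{K_0\le K<n}\frac1K=O\bigl(p+n^2\log(2p/n)\bigr).
\]
Lemma~\ref{red} now gives $N=n^8/p+O\bigl(pn^4+n^6\log(2p/n)\bigr)$. So $|(A-B)(C-D)|>p/2$ as soon as $n$ exceeds a large enough constant times $(p\log p)^{1/2}$.
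\end{remark}

\end{document}
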